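# Individual Secrecy for the Broadcast Channel from a Single Binning Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the general inner bound of Chen, Koyluoglu and Sezgin for the two-receiver broadcast channel in which an external eavesdropper must learn nothing about either message taken alone. Each message is made a random bin index of everything that its receiver decodes. Reliability and secrecy then follow from one lemma, which evaluates the entropy of bin indices as a minimum cut and is proved by Jensen's inequality. The coding argument needs no rate splitting, typicality or Fourier–Motzkin elimination. It also gives strong secrecy, drops the side condition on the auxiliary random variables, and relaxes the sum-rate bound.

## I. Introduction

### A. Background

Consider a broadcast channel (BC) that carries one message to each of two receivers and is overheard by a third party. *Joint* secrecy asks that the pair of messages be hidden from this party. *Individual* secrecy asks this only of each message separately, so that one message can help to mask the other.

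The main theorem of Chen, Koyluoglu and Sezgin [1, Theorem 10] is an achievable individual secrecy region for every discrete memoryless BC (DM-BC). The other achievability results of [1] under individual secrecy are special cases of it, or follow from such cases.

Its proof splits both messages and combines the codes of Wyner [2], Carleial and Hellman [3], and Marton [4]. The analysis invokes the packing lemma, the mutual covering lemma and an equivocation lemma of Chia and El Gamal [5]. Nine auxiliary rates are then eliminated. Two further schemes, proved separately, cover the cases in which a satellite layer carries no secret rate.

### B. Contributions

We prove [1, Theorem 10] in both of its stated forms.

- **One lemma.** Lemma 3 replaces the packing, covering and equivocation arguments. Besides elementary properties of entropy, the proof uses only Jensen's and Pinsker's inequalities.
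- **One scheme.** The messages are not split. The code has three auxiliary rates, which are given by a formula, so nothing has to be eliminated.
- **A stronger conclusion.** The scheme works for every input distribution and makes the unnormalized leakage vanish (Theorem 2). The region of [1] follows by comparing inequalities.

### C. Related Work

Mansour, Schaefer and Boche [6] treat individual secrecy by adding wiretap coding and a one-time pad to Marton's code. They also determine the capacity regions of degraded and Gaussian channels. Tan, Ong and Asadi [7] use Marton's code alone, without a cloud layer and under additional rate constraints. We make no claim about how Theorem 2 compares with the general regions of these papers. For joint secrecy, Benammar and Piantanida [8] obtain an inner bound whose sum-rate constraint is the quantity $\Gamma-I(U,V_1,V_2;Z)$ in (6) below.

The closest work in method is the framework of Yassaee, Aref and Gohari [9], who apply it to joint secrecy for the BC. We take from them the construction of a code by binning nested i.i.d. sources and reversing the binning. Related constructions appear in [10], [11]. The framework of [9] rests on two results, the Slepian–Wolf theorem and a theorem on the near-independence of bin indices. Here the two roles are played by one inequality.

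The proof of that inequality extends to several sources the privacy amplification argument of Bennett et al. [12], in the form due to Hayashi [13]. Jensen's inequality is applied to Slepian–Wolf decoding in a similar way in [14]. The continuity bound (13) is standard (cf. [15]), and its short proof is included.

### D. Notations and Organization

All alphabets are finite and logarithms are binary. We write $a^+=\max\{a,0\}$, $W_A=(W_\ell)_{\ell\in A}$, and $h$ for the binary entropy function. The index $i$ ranges over $\{1,2\}$, and $j=3-i$. The symbol $\epsilon_n$ denotes an exponentially vanishing sequence that may change from line to line.

Section II fixes the model, Section III states the results, and Section IV concludes. The proofs are in the appendices.

## II. System Model

The channel $p(y_1,y_2,z|x)$ is memoryless. Receiver $i$ observes $Y_i^n$ and the eavesdropper observes $Z^n$. The messages $M_i$ are independent and uniform on $\mathcal M_i=\{1,\dots,\lceil 2^{nR_i}\rceil\}$. A code consists of a randomized map from $(M_1,M_2)$ to $X^n$ and of estimates $\hat M_i(Y_i^n)$.

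A pair $(R_1,R_2)$ is *achievable under individual secrecy* if some sequence of codes satisfies

$$
\Pr(\hat M_i\ne M_i)\to0,\qquad \tfrac1n I(M_i;Z^n)\to0,\qquad i=1,2. \tag{1}
$$

As usual, limits of achievable pairs also count as achievable. The secrecy is *strong* if (1) holds without the factor $1/n$.

For a distribution $p(u,v_1,v_2,x)\,p(y_1,y_2,z|x)$, put

$$
a_i=I(V_i;Y_i|U)-I(V_i;Z|U),\qquad b_i=I(U;Y_i),\qquad c=I(U;Z). \tag{2}
$$

## III. DM-BC with an External Eavesdropper

### A. The Marton-type region

Call a distribution $p(u)p(v_1,v_2|u)p(x|v_1,v_2)$ *admissible* if

$$
I(V_1;V_2|U)+I(V_1,V_2;Z|U)\le I(V_1;Z|U)+I(V_2;Z|U). \tag{3}
$$

**Theorem 1** ([1, Theorem 10]). *Consider the union, over admissible distributions, of the pairs with $R_i=R_{ik}+R_{is}$, where $R_{ik},R_{is}\ge0$ and*

$$
\begin{gathered}
R_{is}\le a_i,\qquad R_k+R_{is}\le a_i+b_i,\qquad i=1,2,\\
R_k=\max\{R_{1k}+R_{2k},\ \max\{R_{1k},R_{2k}\}+c\}.
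\end{gathered} \tag{4}
$$

*This region is achievable under individual secrecy. It equals the union, over admissible distributions, of the nonnegative pairs satisfying, for $i=1,2$,*

$$
\begin{aligned}
R_i&\le a_i^++b_i-c,\\
R_i&\le a_1^++a_2^++b_j-c,\\
R_1+R_2&\le a_1^++a_2^++\min\{b_1,b_2\}.
\end{aligned} \tag{5}
$$

*Proof:* See Appendix C, where the theorem is deduced from Theorem 2.

### B. Binning approach

Define

$$
\begin{aligned}
\mu&=\max\{b_1,b_2,c\},\\
\Delta_i&=I(U,V_i;Y_i)-I(U,V_i;Z)=a_i+b_i-c,\\
\Gamma&=I(U,V_1;Y_1)+I(U,V_2;Y_2)-I(V_1;V_2|U)-\mu .
\end{aligned}
$$

**Theorem 2.** *For any $p(u,v_1,v_2,x)$, every nonnegative pair satisfying, for $i=1,2$,*

$$
R_i\le\Delta_i,\qquad R_i\le\Gamma-I(U,V_1,V_2;Z),\qquad R_1+R_2\le\Gamma \tag{6}
$$

*is achievable under strong individual secrecy.*

*Proof:* See Appendix B.

In the scheme, $M_i$ is a bin index of the whole pair $(U^n,V_i^n)$. There is therefore no need to decide which of its bits travel in which layer. When the secrecy of $M_1$ is analyzed, the index $M_2$ is simply left out, and it acts as randomness in the manner of [3]. All the estimates come from the following lemma.

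**Lemma 3.** *Let $J$ be a finite set, and let $(W_J^n,T^n)$ consist of $n$ i.i.d. copies of $(W_J,T)$. For each $\ell\in J$, assign to every sequence $w_\ell^n$ a uniform index from a set of at least $2^{nr_\ell}$ elements. These assignments, denoted collectively by $\mathcal B$, are mutually independent and independent of the source. Let $B_\ell$ be the index of $W_\ell^n$, and put*

$$
g(A)=H(W_A|T)+\sum_{\ell\in J\setminus A}r_\ell,\qquad A\subseteq J .
$$

*If $g$ has a unique minimizer $A^*$, then*

$$
H(B_J|T^n,\mathcal B)\ge n\,g(A^*)-\epsilon_n .
$$

*Proof:* See Appendix A.

One can describe $B_J$ by giving the sources in $A$ and the indices outside $A$, at rate $g(A)$. The lemma says that the cheapest such cut is tight. If $A^*=J$, the indices reveal the sources, which gives reliability. If $A^*=\emptyset$, the indices are nearly uniform and independent of $T^n$, which gives secrecy.

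*Remark:*

- The left side of (3) minus its right side equals $I(V_1;V_2|U,Z)$. Thus (3) is a conditional independence assumption, and Theorem 2 does without it.
- For an admissible distribution with $a_1,a_2\ge0$ and $c\le\max\{b_1,b_2\}$, the sum-rate bound in (6) exceeds the one in (5) by $I(V_1,V_2;Z|U)$.
- The primitive and superposition regions [1, Theorems 4 and 5] are the cases $V_1=V_2=U$ and $V_2=U$ of (5). They need no separate proof here.

## IV. Conclusion

We derived the general individual secrecy region of [1] from one entropy inequality for random binning and one explicit choice of rates. The same proof gives strong secrecy and applies to input distributions that violate (3).

## Appendix A: Proof of Lemma 3

By the definition of conditional entropy,

$$
H(B_J|T^n,\mathcal B)=-\mathbb E\log\sum_{w_J^n}p(w_J^n|T^n)\,\mathbf 1\{w_J^n\text{ has the same indices as }W_J^n\}.
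$$

Fix $(W_J^n,T^n)$, and group the tuples $w_J^n$ according to the set $A=\{\ell:w_\ell^n=W_\ell^n\}$. The group $A$ has total mass at most $p(W_A^n|T^n)$, read as $1$ when $A=\emptyset$. For each of its members, the indicator has mean at most $2^{-n\sum_{\ell\notin A}r_\ell}$ over $\mathcal B$. Jensen's inequality over $\mathcal B$ therefore gives

$$
H(B_J|T^n,\mathcal B)\ge-\mathbb E\log\sum_{A\subseteq J}2^{-G_A},\qquad 
G_A=n\sum_{\ell\notin A}r_\ell-\log p(W_A^n|T^n).
$$

Note that $\mathbb EG_A=ng(A)$. For $0<\lambda\le1$ and $x_A\ge0$, we have

$$
\lambda\log\Big(1+\sum x_A\Big)\le\log\Big(1+\sum x_A^\lambda\Big)\le2\sum x_A^\lambda .
$$

Factoring out $2^{-G_{A^*}}$, we obtain

$$
H(B_J|T^n,\mathcal B)\ge ng(A^*)-\frac2\lambda\sum_{A\ne A^*}\mathbb E\,2^{\lambda(G_{A^*}-G_A)} .
$$

Each $G_{A^*}-G_A$ is a sum of $n$ i.i.d. copies of a finite-valued variable $D_A$ with mean $g(A^*)-g(A)<0$. The corresponding expectation is thus $(\mathbb E\,2^{\lambda D_A})^n$. Its base equals $1$ at $\lambda=0$ and has a negative derivative there. For a small fixed $\lambda>0$, all the bases are less than $1$. ∎

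## Appendix B: Proof of Theorem 2

Assume first that all the inequalities in (6) are strict. Choose $\delta\in(0,1)$ so that each holds with slack greater than $3\delta$.

*Choice of rates:* Append to $U$ a fair bit independent of everything else. This changes none of the quantities in (6), and it ensures that

$$
H(U)-\mu=\min\{H(U|Y_1),H(U|Y_2),H(U|Z)\}\ge1 .
$$

Let $W_0=U$ and $W_i=(U,V_i)$, and define $\rho_0,\rho_1,\rho_2$ by

$$
\rho_0=H(U)-\mu-\delta,\qquad \rho_0+\rho_i=H(W_i|Y_i)+\delta . \tag{7}
$$

All three rates are positive. Since $H(W_1)+H(W_2)-H(U)=H(U,V_1,V_2)+I(V_1;V_2|U)$, they satisfy

$$
\rho_0+\rho_1+\rho_2=H(U,V_1,V_2)-\Gamma+3\delta . \tag{8}
$$

*Codebook generation:* Let $(U^n,V_1^n,V_2^n,X^n,Y_1^n,Y_2^n,Z^n)$ be i.i.d. Using independent uniform binnings, collectively denoted by $\mathcal B$, give

- $W_\ell^n$ an index $F_\ell$ among $\lceil2^{n\rho_\ell}\rceil$ values, for $\ell=0,1,2$;
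- $W_i^n$ a second index $M_i\in\mathcal M_i$, for $i=1,2$.

Write $F=(F_0,F_1,F_2)$, with range $\mathcal F$. Let $Q$ be the joint law of all these variables. Each value of $(\mathcal B,F)$ specifies a code, as follows.

*Encoding:* To send $(m_1,m_2)$, draw $x^n$ from $Q(x^n|\mathcal B,F,m_1,m_2)$. If the conditioning event has probability zero, send a fixed sequence.

*Decoding:* Receiver $i$ uses the maximum a posteriori estimate of its message for this code.

We first estimate three entropies under $Q$. In each use of Lemma 3, the binnings not involved are independent of the rest, so conditioning on them has no effect.

*Analysis of reliability:* Apply Lemma 3 with $J=\{0,i\}$, $B_\ell=F_\ell$ and $T=Y_i$. Here $g(J)=H(W_i|Y_i)$, and (7) gives

$$
g(\emptyset)=g(J)+\delta,\qquad g(\{0\})\ge g(J)+2\delta,\qquad g(\{i\})=g(J)+\rho_0 .
$$

Hence $A^*=J$. The indices $F_0,F_i,M_i$ are functions of $(W_i^n,\mathcal B)$, so

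$$
\begin{aligned}
H_Q(M_i|Y_i^n,F,\mathcal B)&\le H_Q(W_i^n|Y_i^n,F_0,F_i,\mathcal B)\\
&=nH(W_i|Y_i)-H_Q(F_0,F_i|Y_i^n,\mathcal B)\le\epsilon_n .
\end{aligned} \tag{9}
$$

*Analysis of individual secrecy and uniformity:* Let $(T,K)$ be one of

$$
(Z,\{1\}),\qquad (Z,\{2\}),\qquad (\text{a constant},\{1,2\}).
$$

Apply Lemma 3 with $J=\{0,1,2\}$. For $\ell\in K$, take $B_\ell=(F_\ell,M_\ell)$ and $r_\ell=\rho_\ell+R_\ell$. For the other $\ell$, take $B_\ell=F_\ell$ and $r_\ell=\rho_\ell$. By (7), (8) and the choice of $\delta$,

$$
\begin{aligned}
g(\{0\})-g(\emptyset)&=H(U|T)-\rho_0\ge\delta>0,\\
g(\{0,i\})-g(\emptyset)&\ge H(W_i|Z)-\rho_0-\rho_i-R_i=\Delta_i-R_i-\delta>0,\\
g(J)-g(\emptyset)&=\Gamma-I(U,V_1,V_2;T)-\textstyle\sum_{\ell\in K}R_\ell-3\delta>0 .
\end{aligned}
$$

Every other nonempty $A$ omits $0$, and then $g(A)=g(A\cup\{0\})+\rho_0$. Hence $A^*=\emptyset$. Since $\log\lceil2^{nr}\rceil\le nr+\epsilon_n$ for fixed $r\ge0$, the lemma gives

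$$
H_Q(F,M_K|T^n,\mathcal B)\ge\log|\mathcal F|+\sum_{\ell\in K}\log|\mathcal M_\ell|-\epsilon_n . \tag{10}
$$

In the two cases with $T=Z$, subtracting $H_Q(F|Z^n,\mathcal B)\le\log|\mathcal F|$ yields

$$
H_Q(M_i|Z^n,F,\mathcal B)\ge\log|\mathcal M_i|-\epsilon_n . \tag{11}
$$

*Selection of a code:* Let $P$ be the law obtained by drawing $\mathcal B$ as before, drawing $(F,M_1,M_2)$ uniformly and independently of $\mathcal B$, and running the encoder and the channel. The case $K=\{1,2\}$ of (10) says that

$$
D(Q_{\mathcal BFM_1M_2}\,\|\,P_{\mathcal BFM_1M_2})\le\epsilon_n . \tag{12}
$$

Both $P$ and $Q$ generate $(X^n,Y_1^n,Y_2^n,Z^n)$ from $(\mathcal B,F,M_1,M_2)$ by the same encoder and channel. Pinsker's inequality bounds total variation distance by the square root of divergence. So the distance $\tau$ between $P$ and $Q$, on all the variables just listed, is exponentially small.

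For any collection $O$ of these variables,

$$
|H_P(M_i|O)-H_Q(M_i|O)|\le\tau\log|\mathcal M_i|+h(\tau)\le\epsilon_n . \tag{13}
$$

Indeed, $P$ and $Q$ are mixtures that share a component $C\propto\min\{P,Q\}$ of weight $1-\tau$. Let $E$ indicate whether this component is used. Under either law, $H(M_i|O,E)$ exceeds $(1-\tau)H_C(M_i|O)$ by an amount in $[0,\tau\log|\mathcal M_i|]$. Dropping $E$ from the conditioning adds an amount in $[0,h(\tau)]$. This proves (13).

Thus (9) and (11) also hold under $P$, and

$$
\sum_{i=1}^2\big[H_P(M_i|Y_i^n,F,\mathcal B)+I_P(M_i;Z^n|F,\mathcal B)\big]\le\epsilon_n .
$$

The left side is an average over $(\mathcal B,F)$ of nonnegative terms. Some value of $(\mathcal B,F)$ therefore gives a code with $H(M_i|Y_i^n)\le\epsilon_n$ and $I(M_i;Z^n)\le\epsilon_n$ for both $i$. Since $1-x\le-\log x$ on $(0,1]$, this code satisfies

$$
\Pr(\hat M_i\ne M_i)=\mathbb E\big[1-\max_m P(m|Y_i^n)\big]\le\mathbb E\big[1-P(M_i|Y_i^n)\big]\le H(M_i|Y_i^n)\le\epsilon_n .
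$$

*Boundary of the region:* Now let (6) hold, possibly with equalities. If both rates are positive, lowering both slightly makes every inequality strict. The pair $(0,0)$ is trivial.

By symmetry, it remains to treat $R_1>0=R_2$. Receiver 2 has nothing to decode, so we may replace $Y_2$ by $Y_1$. Use $(U,V_1)$ as the new $U$, with constant satellites. Then (6) becomes $R_1,R_2\le\Delta_1$ and $R_1+R_2\le I(U,V_1;Y_1)$, in terms of the original variables. These inequalities are strict at $(R_1-\eta,0)$ for every small $\eta>0$. ∎

## Appendix C: Proof of Theorem 1

*Reduction to $a_i\ge0$:* If $a_i<0$, replace $V_i$ by $U$. The new distribution is admissible, with equality in (3). It has $a_i=0$, and $a_j,b_1,b_2,c$ are unchanged. Hence (5) is unchanged. Since (4) forces $a_i\ge0$ anyway, we assume $a_1,a_2\ge0$ from now on.

*Achievability:* Put $\sigma=a_1+a_2+b_1+b_2-\mu$. A nonnegative pair satisfying (5) obeys

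$$
R_i\le\Delta_i,\qquad R_i\le\sigma-c,\qquad R_1+R_2\le\sigma . \tag{14}
$$

If $\mu=\max\{b_1,b_2\}$, then $\sigma=a_1+a_2+\min\{b_1,b_2\}$, and (14) can be read off from (5). If $\mu=c$, it follows from $R_1+R_2\le\Delta_1+\Delta_2=\sigma-c$.

By the chain rule, condition (3) is the same as

$$
\Gamma-I(U,V_1,V_2;Z)\ge\sigma-c .
$$

Since $I(U,V_1,V_2;Z)\ge c$, it also gives $\Gamma\ge\sigma$. So (14) implies (6), and Theorem 2 shows that (5) is achievable.

*Equivalence of the two forms:* Assume (4). Then

$$
R_i+c\le R_k+R_{is},\qquad R_1+R_2\le R_k+R_{1s}+R_{2s}.
$$

The first right side is at most $a_i+b_i$, and also at most $(a_j+b_j)+a_i$. The second is at most $(a_i+b_i)+a_j$ for both $i$. This gives (5).

Conversely, assume (5), and put

$$
t=\min\{\mu,\ a_1+b_1,\ a_2+b_2\},\qquad s_i=a_i+\min\{0,b_i-t\}\ge0 .
$$

We have $t\ge c$ by the first line of (5), and $\min\{b_1,b_2\}\le t\le\mu$. By (5) and (14),

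$$
\begin{aligned}
s_i+t&=a_i+\min\{b_i,\ a_j+b_j\}\ge R_i+c,\\
s_1+s_2+t&=a_1+a_2+\min\{t,\ b_1,\ b_2,\ b_1+b_2-t\}\ge\sigma\ge R_1+R_2 .
\end{aligned}
$$

Take $R_{is}=\min\{R_i,s_i\}$ and $R_{ik}=(R_i-s_i)^+$. The two inequalities above, together with $t\ge c$, give $R_{ik}+c\le t$ and $R_{1k}+R_{2k}\le t$. Thus $R_k\le t$. It follows that $R_{is}\le a_i$ and $R_k+R_{is}\le t+s_i\le a_i+b_i$, which is (4). ∎
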